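\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\LG}{\mathcal{LG}_k}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\tcoev}{\widetilde{\operatorname{coev}}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\dX}{{}^\dagger\! X}

\begin{document}

\title{Adjunctions in Landau-Ginzburg models via a Cauchy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
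We give a short proof of the theorem of Carqueville and Murfet that the bicategory of Landau-Ginzburg models over any commutative ring has left and right adjoints, including their formulas for evaluation and coevaluation. All of these maps are built from a product of elementary matrices. Conjugation by this product turns the Zorro moves into a Cauchy formula, which is proved by changing a null-homotopy.
\end{abstract}

\maketitle

\section{Introduction}

A matrix factorisation of a difference of potentials can be read as a defect line between two Landau-Ginzburg models, or as the kernel of a functor between two singularity categories. Both readings predict a duality: a topological defect can be bent back on itself, and an integral functor should have adjoints. The common setting for these predictions is the bicategory $\LG$ of potentials and matrix factorisations over a commutative ring $k$.

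Carqueville and Runkel constructed such a duality in one variable \cite{CR}. The general result is due to Carqueville and Murfet \cite[Theorem~6.11]{CM}: every $1$-morphism in $\LG$ has both adjoints, and for a finite-rank factorisation $(X,D)$ of $V(z_1,\dots,z_m)-W(x_1,\dots,x_n)$ these are
\[
\dX\cong X^\vee[m]\,,\qquad X^\dagger\cong X^\vee[n]\,,
\]
with evaluation and coevaluation maps given by explicit divided differences and residues. The result has since been used in the study of orbifolds \cite{CR2} and of extended field theories \cite{CMM}. Over a field of characteristic zero, duality for matrix factorisations can also be approached through derived Morita theory \cite{Dyc,Pre}. For the explicit adjunctions over a general ring we know only the proof in \cite{CM}, to which the later accounts \cite{CM2,CMM} refer. It passes through the completed bar complex, homological perturbation, a shuffle formula for associative Atiyah classes, lifting through a finite-rank model, and an induction on nested commutators.

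In this paper we prove the same theorem, with the same maps, using none of these tools. Let $\Delta_W$ be the unit $1$-morphism, with odd generators $\theta_i$, and let $K$ be the Koszul complex of the $x_i-x_i'$. The first observation is that
\[
G=(1-\theta_1\,\partial_{[1]}D)\cdots(1-\theta_n\,\partial_{[n]}D)\colon\ X(x')\otimes K\lto X(x)\otimes\Delta_W\,,
\]
where the $\partial_{[i]}$ are difference quotients, is an \textsl{isomorphism} and not merely a homotopy equivalence. The inverse unit actions and all four adjunction maps can be read off from $G$, its analogue in the $z$-variables, and their inverses. In these terms the first Zorro move for $X^\dagger$ asserts that
\begin{equation}\label{eq:intro}
\Res\left[\frac{\varepsilon\,(G^{-1}\lambda_1G)\cdots(G^{-1}\lambda_nG)\,\iota\;\mathrm{d}x}{\partial_{x_1}W,\dots,\partial_{x_n}W}\right]\simeq 1_X\,.
\end{equation}
Here $\lambda_i$ is a null-homotopy for $\partial_{x_i}W$ on $X$, the map $\iota$ includes $\theta$-degree zero, and $\varepsilon$ takes the coefficient of $\theta_1\cdots\theta_n$.

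The second observation is that $G^{-1}\lambda_iG$ is just a null-homotopy for $\partial_{x_i}W$ on $X(x')\otimes K$, and that the left-hand side of \eqref{eq:intro} does not depend on which one is used. There is an obvious choice that is affine in the $\theta_j$. For that choice the numerator is a Bezoutian determinant, whose residue is $1$. The left adjoint is handled in the same way, and the remaining Zorro moves are formal.

The ingredients have precedents. The factors of $G$ are matrix versions of the row operations of Khovanov and Rozansky \cite{KR}, and similar maps split a Koszul complex on null-homotopic elements in \cite[Section~4]{DM} and \cite{Mur2}. Polishchuk and Vaintrob use difference quotients of $D$ to compute the boundary-bulk map \cite{PV}. The independence of such residues from the null-homotopies appears in \cite{Mur1} and \cite[Appendix~B]{CM}, and Lemma~\ref{lem:indep} adapts the latter argument. The Bezoutian identity goes back to Scheja and Storch \cite{SS}, see also \cite[Proposition~4.1.2]{PV}, and it is the last step in \cite{CM} too. What we add is the isomorphism $G$ and the reduction of the theorem to these two facts about residues, both of which are proved below.

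\medskip

Section~\ref{sec:background} fixes conventions and treats residues. We construct $G$ in Section~\ref{sec:row} and the adjunction maps in Section~\ref{sec:maps}, and prove the theorem in Section~\ref{sec:zorro}. Appendix~\ref{app:finite} recovers from the same argument the finiteness property that is built into the definition of $\LG$.

\section{Background}\label{sec:background}

We fix a commutative ring $k$, and $Q$ denotes a commutative $k$-algebra. Factorisations are $\mathbb{Z}_2$-graded and the Koszul sign rule is in force. A homogeneous map $\phi$ is \textsl{closed} if $[d,\phi]=d\phi-(-1)^{|\phi|}\phi d$ vanishes. A \textsl{null-homotopy} for a scalar $f$ is an odd linear operator $h$ with $[d,h]=f$. We write $\simeq$ for homotopy.

\subsection{Bicategory of Landau-Ginzburg models}

Our conventions are those of \cite[Section~2.2]{CM}. A \textsl{matrix factorisation} of $U\in Q$ is a free graded $Q$-module $X$ with an odd operator $D$ such that $D^2=U$. Its dual $X^\vee$ has the differential $\nu\mapsto-(-1)^{|\nu|}\nu D$.

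Let $x=(x_1,\dots,x_n)$. A polynomial $W\in k[x]$ is a \textsl{potential} if the $f_i=\partial_{x_i}W$ form a quasi-regular sequence whose Koszul complex has homology only in degree zero, and $k[x]/(f)$ is free of finite rank over $k$. Potentials are the objects of $\LG$. For potentials $W\in k[x]$ and $V\in k[z]$, the category $\LG(W,V)$ consists of the retracts of finite-rank objects in the homotopy category of matrix factorisations of $V-W$ over $k[x,z]$. Idempotents split in this category \cite{BN}. Composition is the tensor product over the intermediate variables.

To describe the units, take a second set of variables $x'$ and put $u_i=x_i-x_i'$. For a polynomial or matrix $P$ over $Q[x]$ set
\[
P_{(i)}=P(x_1',\dots,x_i',x_{i+1},\dots,x_n)\,,\qquad \partial_{[i]}P=\frac{P_{(i-1)}-P_{(i)}}{u_i}\,,
\]
so that $\sum_iu_i\,\partial_{[i]}P=P(x)-P(x')$. For a polynomial $P$, let $\Delta_P$ be the exterior algebra over $Q[x,x']$ on odd generators $\theta_1,\dots,\theta_n$, with differential
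\[
d_P=\sum_i\big(u_i\,\theta_i^*+\partial_{[i]}P\cdot\theta_i\big)\,,
\]
where $\theta_i^*$ is contraction. This is a factorisation of $P(x)-P(x')$, and it is unchanged if an element of $Q$ is added to $P$. In particular $K=\Delta_0$ is the Koszul complex of $u_1,\dots,u_n$. The unit $1$-morphism of $W$ is $\Delta_W$, taken with $Q=k$. For $X\in\LG(W,V)$ the unit actions
\[
\rho_X\colon X\otimes\Delta_W\lto X\,,\qquad \lambda_X\colon\Delta_V\otimes X\lto X
\]
are induced by the map $\pi$ which sets the $\theta_i$ to zero and identifies primed with unprimed variables.

\subsection{Adjunctions}

An adjunction $X\dashv X^\dagger$ is a pair of $2$-morphisms $\tcoev\colon\Delta_W\to X^\dagger\otimes X$ and $\tev\colon X\otimes X^\dagger\to\Delta_V$ for which
\begin{equation}\label{eq:Zright}
\mathcal Z=\lambda_X(\tev\otimes1)(1\otimes\tcoev)\rho_X^{-1}\,,\qquad
\zeta=\rho_{X^\dagger}(1\otimes\tev)(\tcoev\otimes1)\lambda_{X^\dagger}^{-1}
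\end{equation}
are the identities of $X$ and $X^\dagger$. An adjunction $\dX\dashv X$ is a pair $\coev\colon\Delta_V\to X\otimes\dX$ and $\ev\colon\dX\otimes X\to\Delta_W$ for which
\begin{equation}\label{eq:Zleft}
\mathcal Z'=\rho_X(1\otimes\ev)(\coev\otimes1)\lambda_X^{-1}\,,\qquad
\zeta'=\lambda_{\dX}(\ev\otimes1)(1\otimes\coev)\rho_{\dX}^{-1}
\end{equation}
are the identities of $X$ and $\dX$. These four conditions are the \textsl{Zorro moves}.

\subsection{Residues}

Let $W\in k[x]$ be a potential and $I=(f_1,\dots,f_n)$. Since $k[x]/I$ is finite over $k$, there are monic polynomials $p_i\in k[x_i]$ of degrees $d_i\ge1$ and a matrix $C$ over $k[x]$ with $p_i=\sum_jC_{ij}f_j$. For $g\in k[x]$, divide $g\det C$ by $p_1,\dots,p_n$ and let $\Res_x(g)$ be the coefficient of $x_1^{d_1-1}\cdots x_n^{d_n-1}$ in the remainder. By the transformation law \cite[Corollary~2.8]{Lip} this is the Grothendieck residue
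\[
\Res_x(g)=\Res\left[\frac{g\,\mathrm{d}x_1\cdots\mathrm{d}x_n}{f_1,\dots,f_n}\right],
\]
but we use only the description just given. A $k$-linear functional on $k[x]$ is extended without change of notation to a map $N\otimes_kk[x]\to N$, for any $k$-module $N$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(i)] $\Res_x$ vanishes on $I$, and there are $k$-linear maps $r_i\colon k[x]\to k$ with $r_i(f_jg)=\delta_{ij}\Res_x(g)$ for all $j$ and $g$.
\item[(ii)] For the matrix $M_{ij}=\partial_{[j]}f_i$ we have $\Res_x(\det M)\equiv1$ modulo $f_1(x'),\dots,f_n(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cramer's rule gives $f_j\det C\in(p_1,\dots,p_n)$, so $\Res_x(I)=0$. As the first Koszul homology of $f$ vanishes, $\sum_jf_jg_j=0$ forces all $g_j$ to lie in $I$. Hence $\sum_jf_jg_j\mapsto\Res_x(g_i)$ is well defined on $I$. It extends to $k[x]$ because $k[x]/I$ is free over $k$.

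(ii) This is Wiebe's argument \cite{Wie}. Work over $k'=k[x']/(f(x'))$. In $k'[x]$ we have $f=Mu$, hence $p=CMu$. We also have $p_i=q_iu_i$ with $q_i\in k'[x_i]$ monic of degree $d_i-1$. So the exterior powers of $CM$ and of $\operatorname{diag}(q_1,\dots,q_n)$ give two chain maps from the Koszul complex of $p$ to that of $u$, which agree in degree zero. The source is free and the target is a resolution, so they are homotopic. In degree $n$ this says
\[
\det C\,\det M\equiv q_1\cdots q_n\pmod{p_1,\dots,p_n}\,.
\]
The right-hand side is its own remainder, and its coefficient of $x_1^{d_1-1}\cdots x_n^{d_n-1}$ is $1$.
\end{proof}

\section{Row operations and unit actions}\label{sec:row}

Let $Y$ be a matrix factorisation, of any rank, of $U\in Q[x]$. Fix a homogeneous basis $\{e_j\}$ and let $D$ be the matrix of the differential. We write $Y(x)$ for $Y$, and $Y(x')$ for its copy in the primed variables. The factorisations $Y(x)\otimes_{Q[x]}\Delta_P$ and $Y(x')\otimes_{Q[x']}\Delta_P$ have differentials $D(x)+d_P$ and $D(x')+d_P$ on one and the same module. This module is free over $Q[x,x']$ on the elements $e_j\theta_a$, where $\theta_a=\theta_{a_1}\cdots\theta_{a_l}$ for $a=(a_1<\dots<a_l)$. We identify the two orders of the tensor factors by $e_j\theta_i=(-1)^{|e_j|}\theta_ie_j$. Thus odd matrices anticommute with $\theta_i$ and $\theta_i^*$.

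Put $A_i=\partial_{[i]}D$ and $g_i=1-\theta_iA_i$. The even operator $g_i$ has inverse $1+\theta_iA_i$.

\begin{lemma}\label{lem:G}
For every $P\in Q[x]$, the product $G=g_1\cdots g_n$ is a $Q[x,x']$-linear isomorphism of factorisations
\[
G\colon Y(x')\otimes\Delta_{P+U}\lto Y(x)\otimes\Delta_P\,.
\]
\end{lemma}

\begin{proof}
From $u_iA_i=D_{(i-1)}-D_{(i)}$ and $D^2=U$ we get $D_{(i-1)}A_i+A_iD_{(i)}=\partial_{[i]}U$. Therefore
\[
D_{(i-1)}\,g_i=D_{(i-1)}+\theta_i\big(\partial_{[i]}U-A_iD_{(i)}\big)\,,\qquad
u_i\theta_i^*\,g_i=g_i\,u_i\theta_i^*-u_iA_i\,.
\]
Adding these and using $g_i\theta_i=\theta_i$ gives
\[
\big(D_{(i-1)}+u_i\theta_i^*\big)\,g_i=g_i\,\big(D_{(i)}+u_i\theta_i^*+\partial_{[i]}U\cdot\theta_i\big)\,.
\]
Moreover $g_i$ commutes with every $\theta_j$, and with $\theta_j^*$ for $j\ne i$. Moving $D(x)+d_P$ past $g_1,\dots,g_n$ in turn therefore changes it into $D(x')+d_{P+U}$.
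\end{proof}

Multiplying out the products, we find
\begin{equation}\label{eq:expand}
G=\sum_a(-1)^{\binom{l+1}{2}}\theta_a\,A_{a_1}\cdots A_{a_l}\,,\qquad
G^{-1}=\sum_a\theta_a\,A_{a_l}\cdots A_{a_1}\,.
\end{equation}

We need two closed maps involving $K$. The first is the inclusion of $\theta$-degree zero,
\[
\iota\colon Y(x')\lto Y(x')\otimes K\,.
\]
It is a $Q[x']$-linear homotopy inverse of $\pi$, since $K$ is a bounded resolution of $Q[x']$ by free $Q[x']$-modules. The second has parity $n$ and extracts the coefficient $y$ of $\theta_1\cdots\theta_n\,y$:
\[
\varepsilon=\theta_n^*\cdots\theta_1^*\colon Y(x')\otimes K\lto Y(x')\otimes_kk[x]\,.
\]
It is closed because $d_0$ lowers the $\theta$-degree. Both maps are defined in the same way with $x$ and $x'$ exchanged.

Now let $X$ be a matrix factorisation of $V(z)-W(x)$. Apply Lemma~\ref{lem:G} in the $x$-variables with $P=W$, and in the $z$-variables with $P=0$. We obtain isomorphisms
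\begin{equation}\label{eq:GH}
G\colon X(x')\otimes K\lto X(x)\otimes\Delta_W\,,\qquad
H\colon\Delta_V\otimes X(z')\lto K\otimes X(z)\,.
\end{equation}
The symbols $K$, $\theta_i$, $\iota$ and $\varepsilon$ always refer to the set of variables being doubled.

\begin{corollary}\label{cor:unit}
The unit actions are homotopy equivalences, with $\rho_X^{-1}=G\iota$ and $\lambda_X^{-1}=H^{-1}\iota$.
\end{corollary}

\begin{proof}
Both $G$ and $H$ are the identity modulo the $\theta_i$, so $\rho_XG=\pi$ and $\lambda_XH^{-1}=\pi$.
\end{proof}

\section{Evaluation and coevaluation}\label{sec:maps}

Let $W\in k[x_1,\dots,x_n]$ and $V\in k[z_1,\dots,z_m]$ be potentials, and let $(X,D)$ be a finite-rank matrix factorisation of $V-W$, with homogeneous basis $\{e_i\}$ and dual basis $\{e_i^*\}$. Put
\[
X^\dagger=k[x][n]\otimes_{k[x]}X^\vee=\omega X^\vee\,,\qquad \dX=X^\vee\otimes_{k[z]}k[z][m]=X^\vee\omega'\,,
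\]
where the closed generators $\omega$ and $\omega'$, of parities $n$ and $m$, keep track of the shifts. Choose any null-homotopies $\lambda_i$ for $\partial_{x_i}W$ and $\mu_j$ for $\partial_{z_j}V$ on $X$. Differentiating $D^2=V-W$ shows that $-\partial_{x_i}D$ and $\partial_{z_j}D$ are possible choices. Set
\[
\Lambda^{(x)}=\lambda_1\cdots\lambda_n\,,\qquad\Lambda^{(z)}=\mu_1\cdots\mu_m\,.
\]

The pairings $\nu\otimes\eta\mapsto\nu(\eta)$ and $\eta\otimes\nu\mapsto\langle\eta,\nu\rangle=(-1)^{|\eta||\nu|}\nu(\eta)$ between $\eta\in X$ and $\nu\in X^\vee$ are closed. We extend them linearly over any $\theta$'s, writing these on the right of $\eta$ in the first case and on the left in the second. For a matrix $T$, regarded as a map between two copies $X_1,X_2$ of $X$, put
\[
T^\flat=\sum_{i,j}(-1)^{|e_i||e_j|}\,T_{ji}\,e_i^*\otimes e_j\,,\qquad T^\sharp=\sum_{i,j}T_{ij}\,e_i\otimes e_j^*\,.
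\]
These are the standard isomorphisms of factorisations from $\Hom(X_1,X_2)$ to $X_1^\vee\otimes X_2$ and $X_2\otimes X_1^\vee$. Finally, for $\gamma\in\Delta_W$ and $\gamma'\in\Delta_V$ define matrices by
\[
T_\gamma\,\eta=\varepsilon G^{-1}(\gamma\eta)\,,\qquad T'_{\gamma'}\,\eta=\varepsilon H(\gamma'\eta)\,.
\]
The first maps $X(x)$ to $X(x')$, and the second maps $X(z')$ to $X(z)$.

\begin{definition}\label{def:maps}
The coevaluation and evaluation maps of $X$ are
\begin{align*}
\tcoev(\gamma)&=\omega\,T_\gamma^\flat\,,&
\tev(\eta\otimes\omega\nu)&=(-1)^{n+n|\eta|}\Res_x\big\langle H^{-1}\iota\,\Lambda^{(x)}\eta,\,\nu\big\rangle\,,\\
\coev(\gamma')&=(-1)^{m|\gamma'|}\,(T'_{\gamma'})^\sharp\,\omega'\,,&
\ev(\nu\omega'\otimes\eta)&=(-1)^m\Res_z\,\nu\big(\Lambda^{(z)}G\iota\,\eta\big)\,.
\end{align*}
In each tensor product the left factor carries the unprimed outer variables and the right factor the primed ones. The residue $\Res_z$ is the one associated with $V$.
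\end{definition}

\begin{proposition}\label{prop:maps}
These four maps are morphisms of factorisations. For a monomial $\gamma$ in the $\theta_i$, let $b=(b_1<\dots<b_l)$ and $s$ be such that $\gamma\theta_b$ is $(-1)^s$ times the product of all the $\theta_i$ in increasing order. Then
\begin{align*}
\tcoev(\gamma)&=\sum_{i,j}(-1)^{(l+1)|e_j|+s}\big\{\partial^x_{[b_l]}D\cdots\partial^x_{[b_1]}D\big\}_{ji}\;\omega e_i^*\otimes e_j\,,\\
\coev(\gamma)&=\sum_{i,j}(-1)^{\binom{l+1}{2}+s+m+ml}\big\{\partial^z_{[b_1]}D\cdots\partial^z_{[b_l]}D\big\}_{ij}\;e_i\otimes e_j^*\omega'\,,
\end{align*}
where the superscript shows which variables are doubled. For $g\in k[x]$, respectively $g\in k[z]$,
\begin{align*}
\tev(ge_j\otimes\omega e_i^*)&=\sum_a(-1)^{l+(n+1)|e_j|}\,\theta_a\Res_x\Big(g\,\big\{\partial^z_{[a_l]}D\cdots\partial^z_{[a_1]}D\;\Lambda^{(x)}\big\}_{ij}\Big)\,,\\
\ev(e_i^*\omega'\otimes ge_j)&=\sum_a(-1)^{\binom{l}{2}+l|e_j|+m}\,\theta_a\Res_z\Big(g\,\big\{\Lambda^{(z)}\,\partial^x_{[a_1]}D\cdots\partial^x_{[a_l]}D\big\}_{ij}\Big)\,.
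\end{align*}
\end{proposition}

\begin{proof}
The maps $\varepsilon G^{-1}$ and $\varepsilon H$ are closed by \eqref{eq:GH}. Hence $\gamma\mapsto T_\gamma$ and $\gamma'\mapsto T'_{\gamma'}$ are closed, of parities $n$ and $m$. Up to a constant sign, the coevaluations are their composites with $\flat$ or $\sharp$ and with the closed shift maps $t\mapsto\omega t$ or $t\mapsto(-1)^{m|t|}t\omega'$.

By the Leibniz rule $\Lambda^{(x)}$ is closed modulo the $\partial_{x_i}W$, which $\Res_x$ annihilates. Likewise $\Lambda^{(z)}$ is closed modulo the $\partial_{z_j}V$, which $\Res_z$ annihilates. All other maps in the evaluations are closed, and $(-1)^{n|\eta|}$ is the Koszul sign for moving $\omega$ past $\eta$. So the evaluations are morphisms as well.

The formulas follow by inserting \eqref{eq:expand}. For $\tcoev$ we have $T_\gamma=(-1)^s\partial^x_{[b_l]}D\cdots\partial^x_{[b_1]}D$, and $|e_i|=|e_j|+l$ in each nonzero term. For $\coev$ we have $T'_\gamma=(-1)^{s+\binom{l+1}{2}}\partial^z_{[b_1]}D\cdots\partial^z_{[b_l]}D$ and $|\gamma|=m+l$. For $\tev$ the pairing contributes $(-1)^{|e_i|}$, with $|e_i|=|e_j|+n+l$. For $\ev$, moving $\theta_a$ to the right in $G\iota e_j$ contributes $(-1)^{l(l+|e_j|)}$.
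\end{proof}

\begin{remark}
These are exactly the maps of \cite[Section~5]{CM}, signs included. They are introduced there as series in Atiyah classes and then expanded into the four formulas above; see \cite[(1.2) and Remarks~5.9, 5.16]{CM}. From the present point of view, those series are the expansions \eqref{eq:expand}.
\end{remark}

\section{Zorro moves}\label{sec:zorro}

We begin with the identity behind \eqref{eq:intro}. Let $W\in k[x]$ be a potential with partial derivatives $f_i$, and let $Y$ be a matrix factorisation over $Q[x]$. Given $Q[x,x']$-linear null-homotopies $h_i$ for $f_i(x)$ on $Y(x')\otimes K$, consider the $Q[x']$-linear map
\[
\mathcal C(h)=\Res_x\,\varepsilon\,h_1\cdots h_n\,\iota\colon\ Y(x')\lto Y(x')\,.
\]

\begin{lemma}\label{lem:indep}
The map $\mathcal C(h)$ is closed, and its homotopy class is independent of $h_1,\dots,h_n$.
\end{lemma}

\begin{proof}
The differential of $Y(x')$ does not involve $x$, so it commutes with $\Res_x$ and with the maps $r_i$ of Lemma~\ref{lem:res}(i). Every term of $[d,h_1\cdots h_n]$ is a multiple of some $f_j(x)$, so $\mathcal C(h)$ is closed. Let $h_i'$ be a second null-homotopy for $f_i(x)$. Up to multiples of the $f_j(x)$ with $j\ne i$,
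\[
[d,\,h_1\cdots h_ih_i'\cdots h_n]\equiv(-1)^{i-1}f_i(x)\,h_1\cdots(h_i'-h_i)\cdots h_n\,.
\]
Composing with $\iota$ and $r_i\varepsilon$ gives
\[
[d,\;r_i\,\varepsilon\,h_1\cdots h_ih_i'\cdots h_n\,\iota]=\pm\Res_x\varepsilon\,h_1\cdots(h_i'-h_i)\cdots h_n\,\iota\,.
\]
So the null-homotopies may be replaced one at a time.
\end{proof}

\begin{proposition}[Cauchy formula]\label{prop:cauchy}
Suppose that each $f_i$ is null-homotopic on $Y$.
\begin{enumerate}
\item[(i)] For any null-homotopies $h_i$ for $f_i(x)$ on $Y(x')\otimes K$ we have
\[
\Res_x\,\varepsilon\,h_1\cdots h_n\,\iota\simeq1_{Y(x')}\,.
\]
\item[(ii)] For any null-homotopies $h_i$ for $f_i(x')$ on $Y(x)\otimes K$ we have
\[
(-1)^n\Res_{x'}\varepsilon\,h_1\cdots h_n\,\iota\simeq1_{Y(x)}\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\lambda_i$ be a null-homotopy for $f_i$ on $Y$, and let $M_{ij}=\partial_{[j]}f_i$. The operator
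\[
h_i=\lambda_i(x')+\sum_jM_{ij}\,\theta_j
\]
satisfies $[d,h_i]=f_i(x')+\sum_jM_{ij}u_j=f_i(x)$. By Lemma~\ref{lem:indep} it suffices to treat this choice. A term of $h_1\cdots h_n$ that contains some $\lambda_i$ has $\theta$-degree less than $n$, so
\[
\varepsilon\,h_1\cdots h_n\,\iota=\det M\,.
\]
By Lemma~\ref{lem:res}(ii), $\Res_x(\det M)$ differs from $1$ by a combination of the $f_i(x')$. These are null-homotopic on $Y(x')$.

(ii) The substitution $x\leftrightarrow x'$, $\theta_i\mapsto-\theta_i$ preserves the differential of $K$ and the map $\iota$, and multiplies $\varepsilon$ by $(-1)^n$. It turns (i) into (ii).
\end{proof}

The name comes from the case $n=1$: with $x-x'$ in place of $f$ and $\theta$ in place of $h$, part (i) says that $\mathrm{d}x/(x-x')$ has residue $1$.

We return to the setting of Section~\ref{sec:maps} and the composites \eqref{eq:Zright} and \eqref{eq:Zleft}.

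\begin{proposition}\label{prop:first}
The maps $\mathcal Z$ and $\mathcal Z'$ are homotopic to $1_X$.
\end{proposition}

\begin{proof}
For a homogeneous matrix $T$ and $\xi\in X$, pairing $\xi$ with the first factor of $T^\flat$ gives $(-1)^{|T||\xi|}T\xi$. The unit action $\lambda_X$ sets $z'=z$ and replaces the operator $H^{-1}$ in $\tev$ by the identity. Hence for $\eta\otimes\gamma\in X\otimes\Delta_W$,
\begin{align*}
\lambda_X(\tev\otimes1)(1\otimes\tcoev)(\eta\otimes\gamma)
&=(-1)^{n+n|\eta|+(n+|\gamma|)(n+|\eta|)}\Res_xT_\gamma\Lambda^{(x)}\eta\\
&=(-1)^{|\gamma|(n+|\eta|)}\Res_x\varepsilon G^{-1}\big(\gamma\,\Lambda^{(x)}\eta\big)\\
&=\Res_x\varepsilon G^{-1}\Lambda^{(x)}(\eta\otimes\gamma)\,.
\end{align*}
Since $\rho_X^{-1}=G\iota$, it follows that
\[
\mathcal Z=\Res_x\,\varepsilon\,(G^{-1}\lambda_1G)\cdots(G^{-1}\lambda_nG)\,\iota\,.
\]
Now $\lambda_i$ is a null-homotopy for $\partial_{x_i}W(x)$ on $X(x)\otimes\Delta_W$. By \eqref{eq:GH}, $G^{-1}\lambda_iG$ is one on $X(x')\otimes K$. So $\mathcal Z\simeq1_X$ by Proposition~\ref{prop:cauchy}(i).

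In $\mathcal Z'$ the intermediate variables are the $z'$, so $\Lambda^{(z)}$ and the $\mu_j$ are evaluated at $z'$. The unit action $\rho_X$ replaces the operator $G$ in $\ev$ by the identity. For $\gamma'\otimes\eta\in\Delta_V\otimes X(z')$ we get
\begin{align*}
\rho_X(1\otimes\ev)(\coev\otimes1)(\gamma'\otimes\eta)
&=(-1)^{m+m|\gamma'|}\Res_{z'}T'_{\gamma'}\Lambda^{(z)}\eta\\
&=(-1)^m\Res_{z'}\varepsilon H\Lambda^{(z)}(\gamma'\otimes\eta)\,.
\end{align*}
Since $\lambda_X^{-1}=H^{-1}\iota$, it follows that
\[
\mathcal Z'=(-1)^m\Res_{z'}\varepsilon\,(H\mu_1H^{-1})\cdots(H\mu_mH^{-1})\,\iota\,.
\]
This is homotopic to $1_X$ by Proposition~\ref{prop:cauchy}(ii) for the potential $V$.
\end{proof}

The other two Zorro moves need no residues. We start from the standard observation that one triangle identity constrains the other, compare \cite[Tag~02CX]{Ker}.

\begin{proposition}\label{prop:second}
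The maps $\zeta$ and $\zeta'$ are homotopic to the identities of $X^\dagger$ and $\dX$.
\end{proposition}

\begin{proof}
Suppressing unit actions, the interchange law and Proposition~\ref{prop:first} give $k[x,x']$-linear homotopies
\[
(\zeta\otimes1)\,\tcoev\simeq(1\otimes\tev\otimes1)(\tcoev\otimes\tcoev)\simeq(1\otimes\mathcal Z)\,\tcoev\simeq\tcoev\,.
\]
Reduce modulo $x-x'$. Then $\theta_1\cdots\theta_n\in\Delta_W$ becomes a cycle, and $\tcoev$ sends it to $\omega\,1^\flat$. Hence $(\zeta\otimes1)(\omega\,1^\flat)$ and $\omega\,1^\flat$ are cohomologous in
\[
X^\dagger\otimes_{k[x,z]}X\cong\Hom_{k[x,z]}(X^\vee,X^\dagger)\,.
\]
Under this isomorphism $\omega\,1^\flat$ is the closed bijection $\nu\mapsto\omega\nu$, and $\zeta\otimes1$ is composition with $\zeta$. Cancelling the bijection gives $\zeta\simeq1$.

In the same way $(1\otimes\zeta')\coev\simeq(\mathcal Z'\otimes1)\coev\simeq\coev$. Modulo $z-z'$, the map $\coev$ sends the cycle $\theta_1\cdots\theta_m$ to $\pm1^\sharp\omega'$. This element is again a closed bijection in $X\otimes_{k[x,z]}\dX\cong\Hom_{k[x,z]}(X^\vee,\dX)$, so $\zeta'\simeq1$.
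\end{proof}

\begin{theorem}[Carqueville--Murfet]\label{thm:main}
For every commutative ring $k$, each $1$-morphism in $\LG$ has a left and a right adjoint. If $X$ is a finite-rank matrix factorisation of $V(z_1,\dots,z_m)-W(x_1,\dots,x_n)$, then
\[
X^\vee\otimes_{k[z]}k[z][m]\ \dashv\ X\ \dashv\ k[x][n]\otimes_{k[x]}X^\vee\,,
\]
with the evaluation and coevaluation maps of Proposition~\ref{prop:maps}.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:first} and~\ref{prop:second} settle the finite-rank case. The passage to retracts is formal, as in \cite{CM}. Let $i\colon X_0\to X$ and $p\colon X\to X_0$ be $2$-morphisms with $pi=1$, where $X$ has finite rank, and put $t=ip$. The mate
\[
t^\dagger=(1\otimes\tev)(1\otimes t\otimes1)(\tcoev\otimes1)
\]
is an idempotent on $X^\dagger$, since taking mates is a contravariant functor. It satisfies $(t^\dagger\otimes1)\tcoev=(1\otimes t)\tcoev$. Split it in $\LG(V,W)$ as $t^\dagger=i'p'$ with $p'i'=1_Z$. For the maps
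\[
(p'\otimes p)\,\tcoev\colon\Delta_W\lto Z\otimes X_0\,,\qquad
\tev\,(i\otimes i')\colon X_0\otimes Z\lto\Delta_V
\]
the two composites \eqref{eq:Zright} are $p\,t\,i=1$ and $p'\,t^\dagger\,i'=1$. So $X_0\dashv Z$. Reversing the order of all tensor products gives the left adjoint.
\end{proof}

\appendix

\section{Finiteness of composition}\label{app:finite}

The definition of $\LG$ presupposes that a composite of finite-rank factorisations is a retract of one of finite rank. This is a result of Dyckerhoff and Murfet \cite{DM}. It was not used in Sections~\ref{sec:row} and~\ref{sec:maps} or in Proposition~\ref{prop:cauchy}, and it follows from them over any $k$.

Let $W\in k[x]$ be the intermediate potential and $Q$ the polynomial ring in the outer variables. The composite is a finite-rank factorisation $Y$ over $Q[x]$ of an element $U\in Q$. Either tensor factor supplies null-homotopies $\lambda_i$ on $Y$ for the $f_i=\partial_{x_i}W$. The quotient $\bar Y=Y/(f)Y$ has finite rank over $Q$.

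\begin{proposition}
In the homotopy category of factorisations over $Q$, the object $Y$ is a retract of $\bar Y[n]$.
\end{proposition}

\begin{proof}
Since $\Delta_U=K$, Lemma~\ref{lem:G} gives an isomorphism $G\colon Y(x')\otimes K\to Y(x)\otimes K$. Consider the closed maps of parity $n$
\[
Y(x')\xrightarrow{\ \lambda_1\cdots\lambda_nG\iota\ }\bar Y(x)\otimes K\xrightarrow{\ \Res_x\varepsilon G^{-1}\ }Y(x')\,.
\]
Their composite is homotopic to the identity by Proposition~\ref{prop:cauchy}(i), applied to $h_i=G^{-1}\lambda_iG$. The middle term is homotopy equivalent to $\bar Y$ via $\pi$.
\end{proof}

\end{document}
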